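# Invertible arrows of a Lie category: a fixed-point proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ehresmann and Grad proved that the invertible arrows of a Lie category with normal boundary form an embedded Lie subcategory, open in the interior or in the boundary. We give a short proof that uses one chart at a unit and one fixed point of a self-map of a ball. The two cases are treated together, and inverses are found without differentiating the composition. The same argument applies to topological categories.

## 1. The theorem and its history

Let $\mathcal C\rightrightarrows X$ be a small category with source $s$, target $t$ and units $1_x$. The product $gh$ is defined when $s(g)=t(h)$. Following Grad [2], we call $\mathcal C$ a *Lie category* if:

- $\mathcal C$ is a smooth manifold, possibly with boundary, and $X$ is a smooth manifold without boundary;
- the unit map and the composition are smooth;
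- $s$, $t$ and their restrictions to $\partial\mathcal C$ are smooth submersions.

Smoothness of the composition will be used only in the following form. The composition is continuous, and the pointwise product of two composable smooth maps into $\mathcal C$ is smooth.

The boundary is *normal* if one of the following holds:

- **(a)** all units lie in $\operatorname{Int}\mathcal C$;
- **(b)** all units lie in $\partial\mathcal C$, and $\partial\mathcal C$ is closed under composition.

The *core* $\mathcal G$ is the groupoid of invertible arrows of $\mathcal C$.

> **Theorem 1** (Ehresmann, Grad). If $\mathcal C$ has a normal boundary, then $\mathcal G$ is an embedded Lie subcategory of $\mathcal C$. It is an open subset of $\operatorname{Int}\mathcal C$ in case (a), and of $\partial\mathcal C$ in case (b).

### Previous proofs

As reported in [2], Ehresmann [1] proved the case $\partial\mathcal C=\emptyset$ in local coordinates. The full statement is Theorem 3.11 of [2] and Theorem 1.23 of Grad's thesis [3]. Grad's proof is the only proof of the full statement that I know. It has three ingredients.

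1. Translation shows that invertible arrows lie in the same stratum, interior or boundary, as the units.
2. In case (a), one considers the map $(g,h)\mapsto(g,gh)$ between the manifolds with corners $\mathcal C\,{}_s\!\times_t\mathcal C$ and $\mathcal C\,{}_t\!\times_t\mathcal C$. One identifies their interiors, computes the differential at $(k,k^{-1})$, counts dimensions, and applies the inverse function theorem. The resulting neighbourhood is pulled back along $g\mapsto(g,1_{t(g)})$.
3. Case (b) is reduced to case (a) by a criterion for Lie subcategories [2, Lemma 2.15]. That criterion is proved with the transversality theory for manifolds with corners in the appendix of [2].

### What is new

We keep the first ingredient, which takes a few lines and is proved in full as Step 2 below. We replace the other two with one observation: *an arrow near a unit moves a ball of arrows only slightly, so the moved ball still contains a unit.*

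This removes the smooth structures on the fibre products of $\mathcal C$, the computation of the differential, the subcategory criterion, and all transversality with corners. Since the observation needs only continuity, it also gives a topological version of the theorem (Theorem 2). Finally, an example shows that closure under composition cannot be dropped from (b).

The ideas have classical one-object ancestors. Solving near the identity and then translating is the usual proof that the invertible elements of a Banach algebra form an open set. Openness of the group of units of a topological monoid on a manifold goes back to Mostert and Shields [5] (see also Wallace [6]). As I recall, it too rests on the fact that a slightly perturbed ball covers its centre. The contribution here is to carry these ideas over to many objects, where they handle both boundary cases at once.

### Tools

We use three textbook facts, all found in [4].

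- **Submersions.** A submersion of manifolds without boundary is locally a projection $U\times\mathbb R^d\to U$. In particular, it has a local section through every point.
- **Boundaries.** Let $f$ be a smooth map from a manifold with boundary $N$ to a manifold without boundary. If $f$ and $f|_{\partial N}$ are submersions, then each fibre $f^{-1}(x)$ is a submanifold with boundary $f^{-1}(x)\cap\partial N$. Diffeomorphisms preserve boundaries.
- **Brouwer's theorem.** A continuous self-map of a closed Euclidean ball has a fixed point.

For Theorem 1, the contraction principle can be used in place of Brouwer's theorem (Remark 1).

## 2. Proof of Theorem 1

Put $M=\operatorname{Int}\mathcal C$ in case (a) and $M=\partial\mathcal C$ in case (b). Then $M$ is a manifold without boundary that contains the units, and $s|_M$, $t|_M$ are submersions. Since $M$ is open in $\mathcal C$ or closed under composition, continuity of the composition gives:

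> $(*)$ If $g,h\in M$ and $gh$ lies in an open subset $W$ of $M$, then $g'h'\in W$ for all composable $g',h'\in M$ close enough to $g,h$.

**Step 1. Every $g\in M$ close enough to a unit $1_x$ has a right inverse.**

Identify an open neighbourhood $W$ of $1_x$ in $M$ with $U\times\mathbb R^d$, where $U\subset X$ is open, in such a way that
$$t(y,v)=y,\qquad 1_y=(y,0).$$
(Take a submersion chart for $t|_M$, shrink $U$ until $1_y\in W$ for all $y\in U$, and subtract the $\mathbb R^d$-coordinate of $1_y$.)

Let $B\subset\mathbb R^d$ be the closed unit ball. We have $1_x\cdot(x,v)=(x,v)\in W$. So by $(*)$ and compactness of $B$, the product $g\cdot(s(g),v)$ is defined and lies in $W$ for all $v\in B$ and all $g\in M$ near $1_x$. Its target is $t(g)$, so we may write
$$g\cdot\big(s(g),v\big)=\big(t(g),\;v-T_g(v)\big).\tag{1}$$
Here $T_g(v)$ is continuous in $(g,v)$, and $T_{1_x}\equiv0$. By compactness again, $T_g(B)\subset B$ for $g$ near $1_x$. Hence $T_g$ has a fixed point $v\in B$. For this $v$, equation (1) reads
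$$g\cdot(s(g),v)=(t(g),0)=1_{t(g)}.$$

**Step 2. Every invertible arrow $k\colon x\to y$ lies in $M$.**

The map $h\mapsto kh$ is a diffeomorphism $t^{-1}(x)\to t^{-1}(y)$, with inverse $h\mapsto k^{-1}h$. It sends $1_x$ to $k$. It also preserves the boundaries of the fibres, which are their intersections with $\partial\mathcal C$. So $k\in\partial\mathcal C$ if and only if $1_x\in\partial\mathcal C$.

**Step 3. Every $g\in M$ close enough to an invertible arrow $k\colon x\to y$ is invertible.**

By Step 2, $k$ and $k^{-1}$ lie in $M$. Choose a local section $\sigma$ of $t|_M$ with $\sigma(x)=k^{-1}$. At $g=k$ the product $g\,\sigma(s(g))$ equals $1_y$. So by $(*)$ and Step 1, for $g\in M$ near $k$ this product has a right inverse $r$:
$$g\cdot\sigma(s(g))\,r=1_{t(g)}.\tag{2}$$
Thus $g$ has a right inverse $b$. The opposite category satisfies the same hypotheses, so every $g\in M$ near $k$ also has a left inverse $a$. Then $a=agb=b$, and $g$ is invertible.

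**Conclusion.** By Steps 2 and 3, the subcategory $\mathcal G$ is an open subset of $M$. It is therefore an embedded submanifold of $\mathcal C$ without boundary, on which $s$ and $t$ are submersions. Its unit map and composition are smooth as maps into $\mathcal C$, hence also as maps into the embedded submanifold $\mathcal G$. So $\mathcal G$ is an embedded Lie subcategory. $\blacksquare$

## 3. Complements

The proof of Theorem 1 does not depend on this section.

**Remark 1 (Brouwer's theorem can be avoided).** In a Lie category, $T_g(v)$ is smooth in $(g,v)$. Since $T_{1_x}\equiv0$, we have $\|D_vT_g\|\le\frac12$ on $B$ for $g$ near $1_x$. So $T_g$ is a contraction of $B$, and the iterates $T_g^n(0)$ converge to a fixed point.

For example, in a matrix algebra with the chart $v\mapsto 1+v$ and $g=1-a$, equation (1) gives $T_g(v)=a+av$. Then $T_g^n(0)=a+\dots+a^n$, and we recover the Neumann series.

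**Remark 2 (inversion is smooth).** In [2], a Lie groupoid is a Lie category whose arrows are all invertible. The customary definition also requires smooth inversion, and this follows from (1) and (2).

The $v$-derivative of $v-T_g(v)$ at $(1_x,0)$ is the identity. By the implicit function theorem, the equation $v=T_g(v)$ has a smooth solution $v(g)$ for $g$ near $1_x$. So near each unit there is a smooth choice of right inverse, $r(g)=(s(g),v(g))$. By (2), for $g$ near an invertible arrow $k$,
$$g^{-1}=\sigma(s(g))\cdot r\big(g\,\sigma(s(g))\big),$$
which is smooth in $g$. Thus $\mathcal G$ is a Lie groupoid in the customary sense as well.

### Topological categories

Steps 1 and 3 involve no derivatives, so they prove more.

> **Theorem 2.** Let $\mathcal C\rightrightarrows X$ be a category in which $\mathcal C$ and $X$ are topological spaces and all structure maps are continuous. Suppose that each of $s$ and $t$
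>
> - has a continuous local section through every arrow, and
> - is, on an open neighbourhood of each unit, homeomorphic over $X$ to a projection $U\times\mathbb R^d\to U$ with $U\subset X$ open.
>
> Then the right-invertible arrows, the left-invertible arrows and the core are open subsets of $\mathcal C$. Inversion is continuous on the core.

*Proof.* Take $M=\mathcal C$. Then $(*)$ holds, and Step 1 applies word for word. The derivation of (2) uses only that $k^{-1}$ is a right inverse of $k$. Hence the right-invertible arrows form an open set. By passing to the opposite category, so do the left-invertible arrows. The core is the intersection of these two sets.

Now let $k\colon x\to y$ be invertible, and let $O$ be a neighbourhood of $k^{-1}=k^{-1}1_y$. Choose neighbourhoods $A$ of $k^{-1}$ and $N$ of $1_y$ such that every defined product of an arrow in $A$ with an arrow in $N$ lies in $O$. The chart $W$ of Step 1 at $1_y$ can be chosen inside $N$, because a small open ball is homeomorphic to $\mathbb R^d$. For $g$ near $k$, equation (2) then holds with $\sigma(s(g))\in A$ and $r\in N$. So $g^{-1}=\sigma(s(g))\,r\in O$. $\blacksquare$

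### Closure under composition is needed in (b)

Grad [2, Example 3.8] shows that the core can have components of different dimensions when some units are interior and others are not. The next example has all its units in the boundary, yet its core is not even locally Euclidean.

Let $\varphi(x)=e^{-1/x^2}\sin^2(1/x)$, with $\varphi(0)=0$. This is a smooth nonnegative function on $X=\mathbb R$. Put
$$\mathcal C=\{(x,r,\varepsilon)\in\mathbb R\times\mathbb R\times\{0,1\}:\ r\ge\varepsilon\,\varphi(x)\}.$$
Let both $s$ and $t$ be the projection to $x$, and define
$$(x,r,\varepsilon)(x,r',\varepsilon')=(x,\;r+r',\;\varepsilon\oplus\varepsilon'),$$
where $\oplus$ is addition modulo $2$. The product lies in $\mathcal C$ because $\varepsilon\oplus\varepsilon'\le\varepsilon+\varepsilon'$.

The boundary consists of the two graphs $r=\varepsilon\varphi(x)$, on which $s$ and $t$ are submersions. So $\mathcal C$ is a Lie category, and its units $(x,0,0)$ lie in $\partial\mathcal C$.

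Since $r\ge0$ throughout, an invertible arrow must have $r=0$. Conversely, every arrow with $r=0$ is its own inverse. The part of the core with $\varepsilon=1$ is therefore $\varphi^{-1}(0)\times\{0\}\times\{1\}$, which is not locally connected at $(0,0,1)$.
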